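\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Estimates for the eigenvalues of the $p$-Laplace operator]
{Sharp estimates for the dependence on $p$ of the variational eigenvalues of the $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded connected open subset of $\R^N$, the variational Dirichlet eigenvalues of the $p$-Laplace operator are known to be continuous in $p$ wherever the first one is. With no assumption on the boundary, we bound their increments by every power $\theta<1$ of the joint increment of $p$ and of the first eigenvalue. The power $\theta=1$ is admissible for $p>N$ and fails for each $p<N$. We also prove a linear estimate in terms of the torsional energy, show that absolute continuity passes from the first eigenvalue to all the others, and give a rate of convergence for the first eigenfunctions.
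\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a nonempty bounded open subset of $\R^N$. For $1<p<\infty$, the problem
\[
-\Delta_p u=\lambda|u|^{p-2}u\,,\qquad u\in W^{1,p}_0(\Omega)\,,
\]
has a sequence $(\lambda_p^{(m)})_{m\ge1}$ of eigenvalues defined by minimax. When $\Omega$ is connected, $\lambda_p^{(1)}$ is simple~\cite{L90} and we write $u_p$ for its positive eigenfunction with $\|u_p\|_p=1$.

Lindqvist~\cite{L93} discovered that $p\mapsto\lambda_p^{(1)}$, which is always right continuous, may jump at an exponent $p\le N$ if $\partial\Omega$ is irregular. There is no jump when
\begin{equation}\label{eq:stable}
W^{1,p}(\Omega)\cap\bigcap_{1<s<p}W^{1,s}_0(\Omega)=W^{1,p}_0(\Omega)\,,
\end{equation}
and the sets with this property were characterized by Hedberg and Kilpel\"ainen~\cite{HK}. Higher eigenvalues were considered in~\cite{CD,P}. Degiovanni and Marzocchi~\cite[Theorem~4.1, Corollaries~4.4 and~6.2]{DM} then proved that, for every connected $\Omega$, the condition $\lim_{s\to p^-}\lambda_s^{(1)}=\lambda_p^{(1)}$ is equivalent to~\eqref{eq:stable} and implies
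\begin{equation}\label{eq:DM}
\lim_{s\to p}\lambda_s^{(m)}=\lambda_p^{(m)}\quad\forall m\ge1\,,
\qquad
\lim_{s\to p^-}\int_\Omega|\nabla u_s-\nabla u_p|^s\,dx=0\,.
\end{equation}
These statements give no rate. The finer results known to us require a regular boundary. The first eigenvalue is of class $C^1$ in $p$ on $C^{1,\alpha}$ domains~\cite{BL} and on rectangles~\cite{Bo}, and first order expansions of higher eigenvalues at $p=2$ are obtained in~\cite{FPS} for convex and $C^{1,\alpha}$ domains.

Our aim is to prove a quantitative form of~\eqref{eq:DM} for arbitrary domains. For $s<p$, set
\[
d_m(s,p)=|\lambda_p^{(m)}-\lambda_s^{(m)}|+p-s\,.
\]
If $\Omega$ is connected and $s,p$ range in a compact subinterval of $(1,\infty)$, we show in Theorems~\ref{thm:main} and~\ref{thm:eigf} that
\begin{gather}
d_m(s,p)\le C_{m,\theta}\,d_1(s,p)^\theta
\qquad\text{for all $m\ge1$ and $0<\theta<1$}\,,\label{eq:main}\\
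\int_\Omega|\nabla u_s-\nabla u_p|^s\,dx\le C\,d_1(s,p)^{\min\{1,s/2\}}\,.\notag
\end{gather}
The range of $\theta$ is optimal: for each $1<p<N$, Theorem~\ref{thm:counter} provides a domain on which $d_2(s,p)/d_1(s,p)$ is unbounded as $s\to p^-$. On $(N,\infty)$, instead, all variational eigenvalues of every bounded open set are locally Lipschitz (Corollary~\ref{cor:lip}). Thus \eqref{eq:main} holds with $\theta=1$, locally on an open interval and for all domains, exactly when the interval lies in $(N,\infty)$.

A linear estimate does hold for all exponents, even without connectedness, if the first eigenvalue is replaced by the torsional energy (Theorem~\ref{thm:torsion}). From it we deduce in Theorem~\ref{thm:ac} that, for connected $\Omega$, the distributional derivatives with respect to $p$ satisfy
\[
|D\lambda^{(m)}|\ll\mathcal L^1+|D\lambda^{(1)}|\,.
\]
The first assertion in~\eqref{eq:DM} is the part of this statement that concerns atoms.

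The main difficulty is to carry a minimax set from $W^{1,s}_0(\Omega)$ into the smaller space $W^{1,p}_0(\Omega)$ when no higher integrability is available near $\partial\Omega$. We do this through a double obstacle problem, whose solutions inherit their integrability from the obstacle. Several ingredients come from earlier work. Inverse iteration for $\Delta_p$ is studied e.g.\ in~\cite{HL}. Gehring's method~\cite{G} was applied up to a thick boundary in~\cite{KK}, and to obstacle problems with varying exponent in~\cite{LM,EHL}. For the Laplacian on nested domains, the control of eigenvalues by torsion is due to Bucur~\cite{Bu}. Our counterexample combines a long chain of small rooms, in the spirit of Cranston and McConnell~\cite{CMc}, with perforations as in~\cite{CM}.

\section{Inverse iteration and minimax values}
We fix an interval $I=[a,b]\subseteq(1,\infty)$. Unless otherwise stated, $s<p$ belong to $I$ and $\eps=p-s$. Functions are extended by zero outside $\Omega$, $|A|$ is the Lebesgue measure of $A$, and $\mean{v}{B}$ is the mean of $v$ on $B$. The positive constants $c,C$ do not depend on $s$ and $p$. Up to Theorem~\ref{thm:torsion}, they depend only on $N$, $I$, $|\Omega|$ and the bounds $\Lambda$, $L$ in the statements. With $\chi=1+1/N$, we have
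\begin{equation}\label{eq:sob}
\|v\|_{\chi s}\le C\|\nabla v\|_s\,,\qquad
\int_A|v|^s\le C|A|^{\frac1{N+1}}\int|\nabla v|^s
\qquad\forall v\in W^{1,s}_0(\Omega)\,.
\end{equation}

Let $i$ be an index as in~\cite[Section~6]{DM}, for instance the genus or the cohomological index. We only use that $i$ does not decrease under odd continuous maps avoiding $0$, and that the unit sphere of an $m$-dimensional space has index $m$. We set
\[
R_p(f)=\frac{\int|\nabla f|^p}{\int|f|^p}\,,\qquad
\lambda_p^{(m)}=\inf_K\max_KR_p\,,
\]
where $K$ runs over the compact symmetric subsets of $\{f\in W^{1,p}_0(\Omega):\|f\|_p=1\}$ with $i(K)\ge m$. Such sets will be called admissible.

For $h\in L^{s'}(\Omega)$, let $G_sh$ be the minimizer and $E_s(h)$ the minimum of
\[
J_{s,h}(v)=\frac1s\int|\nabla v|^s-\int hv\,,\qquad v\in W^{1,s}_0(\Omega)\,.
\]
The map $G_s:L^{s'}(\Omega)\to W^{1,s}_0(\Omega)$ is continuous, odd, order preserving and positively homogeneous of degree $1/(s-1)$. It satisfies the standard bounds
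\begin{equation}\label{eq:moser}
\|G_s(|f|^{s-2}f)\|_{\chi q}\le C_q\|f\|_q\quad(q\ge s)\,,\qquad
\|G_s(|f|^{s-2}f)\|_\infty\le C\|f\|_{Ns}\,,
\end{equation}
with $C_q$ locally bounded in $q$ (see the Appendix). If $\|f\|_s=1$ and $h=|f|^{s-2}f$, the inequalities of H\"older and Young give
\begin{equation}\label{eq:dual}
J_{s,h}(v)\ge-\frac1{s'}\,R_s(v)^{-\frac1{s-1}}\qquad\forall v\ne0\,.
\end{equation}
When $f\in W^{1,s}_0(\Omega)$, equality holds for $v=R_s(f)^{-1/(s-1)}f$. For $f$ and $h$ as above, we put
\[
T_sf=\frac{G_sh}{\|G_sh\|_s}\,,\qquad\nu(f)=\|G_sh\|_s^{1-s}\,.
\]
Then $-\Delta_sT_sf=\nu(f)|f|^{s-2}f$, and $T_s$ is odd and continuous from the unit sphere of $L^s(\Omega)$ into $W^{1,s}_0(\Omega)$.

\begin{prop}\label{prop:T}
We have the following properties:
\begin{itemize}
\item[$(a)$] if $f\in W^{1,s}_0(\Omega)$ and $\|f\|_s=1$, then $R_s(T_sf)\le\nu(f)\le R_s(f)$; if $R_s(T_sf)=R_s(f)$, then $f=T_sf$ is an eigenfunction;
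\item[$(b)$] if $i(K)\ge m$ and $\pi:K\to W^{1,p}_0(\Omega)\setminus\{0\}$ is odd and continuous for the $L^p$-topology, then $\lambda_p^{(m)}\le\sup_KR_p\circ\pi$;
\item[$(c)$] the function $p\mapsto p\,(\lambda_p^{(m)})^{1/p}$ is nondecreasing. In particular, $\lambda^{(m)}$ has bounded variation on $I$ and, if $\sup_I\lambda^{(m)}\le\Lambda$, then $\lambda_s^{(m)}\le\lambda_p^{(m)}+C\eps$.
\end{itemize}
\end{prop}
\begin{proof}
Testing the equation of $T_sf$ with $T_sf$, we get $R_s(T_sf)\le\nu(f)$, with equality only if $T_sf=f$. Testing with $f$, we get $\nu(f)\le R_s(T_sf)^{1/s'}R_s(f)^{1/s}$. This proves~$(a)$. For~$(b)$, consider the image of $K$ under $f\mapsto T_p(\pi(f)/\|\pi(f)\|_p)$. Finally, as in~\cite{L93}, H\"older's inequality gives $R_s(|f|^{p/s-1}f)\le(p/s)^sR_p(f)^{s/p}$. Hence $(c)$ follows from~$(b)$ applied with the exponent $s$.
\end{proof}

\begin{prop}\label{prop:k}
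Given $\Lambda>0$, there exist $L$ and $n_0$, independent of $s\in I$, with the following property. Define
\[
k_0=L\,,\qquad k_{n+1}=\min\{L,\Lambda(G_sk_n)^{s-1}\}\qquad\text{in $\Omega$}\,.
\]
Then $(k_n)$ decreases to a function $k$ with $0\le k\le\Lambda(G_sk)^{s-1}$, and
\[
|T_s^{n_0+n}f|^{s-1}\le k_n
\qquad\text{whenever $\|f\|_s=1$ and $R_s(f)\le\Lambda$}\,.
\]
\end{prop}
\begin{proof}
All the iterates satisfy $\nu(T_s^nf)\le R_s(T_s^nf)\le\Lambda$. If $\chi^{n_0-1}\ge N$, then~\eqref{eq:moser} provides $L$ such that $|T_s^nf|^{s-1}\le L$ for every $n\ge n_0$. The assertions follow by induction, because $G_s$ is odd, order preserving and continuous.
\end{proof}

\section{An auxiliary obstacle problem}\label{sect:obst}
The estimates we are aiming at are trivial when $\eps$ is bounded away from zero. In the auxiliary statements of Sections~\ref{sect:obst} and~\ref{sect:high} we therefore assume $\eps\le\eps_0$, where $\eps_0\le1$ is a small constant. Set
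\[
H(t)=t^s\bigl((2+t)^\eps-1\bigr)\,,\qquad t\ge0\,.
\]
This function is increasing and satisfies
\begin{equation}\label{eq:H}
t^p-t^s\le H(t)\le t^p-t^s+3\eps(1+t^p)\,,\qquad
H(Mt)\le M^{s+1}H(t)\quad(M\ge1)\,.
\end{equation}
For the second inequality, use $2+t\le3\max\{1,t\}$. For the third, use the concavity of $(2+t)^\eps-1$.

We need a version of Gehring's lemma that estimates only the excess of the $p$-energy over the $s$-energy. Its proof is in the Appendix.

\begin{lem}\label{lem:gehring}
Let $C_0\ge1$ and $1\le q\le s-1/C_0$. Let $U,F\in L^s(\R^N)$ be nonnegative, with $\int U^s\le C_0$ and
\begin{equation}\label{eq:RH}
\mean{U^s}{B_r}\le C_0\mean{U^q}{B_{2r}}^{s/q}+C_0\mean{F^s}{B_{2r}}
\end{equation}
for all concentric balls with $r\le1$. Then $\int H(U)\le C\eps+C\int H(F)$ for $\eps\le\eps_0$, where $C$ and $\eps_0$ depend only on $N$, $I$ and $C_0$.
\end{lem}

The next quantity measures how far a function is from being dominated by a good element of $W^{1,p}_0(\Omega)$.

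\begin{defn}
For $0\le y\in W^{1,s}_0(\Omega)$, let
\[
\D(y)=\eps+\inf\left\{\int H(|\nabla\varphi|)+\int|\nabla z|^s\right\}\,,
\]
the infimum being taken over the nonnegative $\varphi\in W^{1,p}_0(\Omega)$ and $z\in W^{1,s}_0(\Omega)$ such that $y\le\varphi+z$.
\end{defn}

By~\eqref{eq:H}, for nonnegative $y,y_1,z\in W^{1,s}_0(\Omega)$ and $M\ge1$,
\begin{equation}\label{eq:D}
y\le My_1+z\quad\Longrightarrow\quad
\D(y)\le CM^{s+1}\D(y_1)+C\int|\nabla z|^s\,.
\end{equation}
We also record that, if $y=G_sk$ with $k\ge0$ and $v\in W^{1,s}_0(\Omega)$, then
\begin{equation}\label{eq:cacc}
\int_{\{v>y\}}|\nabla y|^s+\int k(v-y)^+
=\int_{\{v>y\}}|\nabla y|^{s-2}\nabla y\cdot\nabla v
\le\int_{\{v>y\}}|\nabla v|^s\,.
\end{equation}
The equality comes from the test function $(v-y)^+$. By H\"older's inequality it implies $\int_{\{v>y\}}|\nabla y|^s\le\int_{\{v>y\}}|\nabla v|^s$, and then the last inequality.

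\begin{prop}\label{prop:Dbound}
If $0\le k\in L^\infty(\Omega)$ and $0\le v\in W^{1,p}_0(\Omega)$, then
\[
\D(G_sk)\le\eps+C\bigl(J_{s,k}(v)-E_s(k)\bigr)+C\int H(|\nabla v|)\,.
\]
\end{prop}
\begin{proof}
Let $y=G_sk$, $A=\{y>2v\}$, $\alpha=\|\nabla v\|_{L^s(A)}$ and $\beta=\|\nabla y\|_{L^s(A)}$. We have
\[
J_{s,k}(v)-E_s(k)=\int\left(\frac{|\nabla v|^s}s+\frac{|\nabla y|^s}{s'}-|\nabla y|^{s-2}\nabla y\cdot\nabla v\right)\,,
\]
with a nonnegative integrand. Testing the equation of $y$ with $(y-2v)^+$ gives $\int_A|\nabla y|^{s-2}\nabla y\cdot\nabla v\le\beta^s/2$. Therefore
\[
J_{s,k}(v)-E_s(k)\ge\frac{\alpha^s}s+\frac{\beta^s}{s'}-\min\left\{\frac{\beta^s}2,\alpha\beta^{s-1}\right\}\ge c(\alpha^s+\beta^s)\,.
\]
Indeed, the middle expression is homogeneous and continuous in $(\alpha,\beta,s)$. It is positive for $(\alpha,\beta)\ne(0,0)$, since Young's inequality is strict unless $\alpha=\beta$. It remains to choose $\varphi=2v$ and $z=(y-2v)^+$.
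\end{proof}

Here is the main tool of the paper.

\begin{thm}\label{thm:P}
Let $0\le k\le L$. There exists an odd map
\[
P:\{h\in L^{s'}(\Omega):|h|\le k\}\to W^{1,p}_0(\Omega)\,,
\]
continuous from $L^{s'}$ to $L^p$, such that
\[
J_{s,h}(Ph)-E_s(h)+\int H(|\nabla Ph|)\le C\,\D(G_sk)\,.
\]
\end{thm}
\begin{proof}
Let $y=G_sk$. Choose $\varphi,z$ as in the definition of $\D(y)$, with $\int H(|\nabla\varphi|)+\int|\nabla z|^s\le\D(y)$. Let $Ph$ be the minimizer of $J_{s,h}$ on the closed convex set
\[
\mathcal C=\{v\in W^{1,s}_0(\Omega):|v|\le2\varphi\}\,.
\]
The map $P$ is odd and continuous into $W^{1,s}_0(\Omega)$. Moreover $\|\nabla Ph\|_s\le C$, because $J_{s,h}(Ph)\le0$.

We first estimate the energy. The function $\eta=\min\{y,2(y-z)^+\}$ satisfies $0\le\eta\le2\varphi$ and $0\le y-\eta\le(2z-y)^+$. By~\eqref{eq:cacc} with $v=2z$,
\[
J_{s,k}(\eta)-E_s(k)\le\int_{\{2z>y\}}|\nabla\eta|^s+\int k(2z-y)^+\le C\int|\nabla z|^s\,.
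\]
Let $f=G_sh$, $\bar f=\max\{-\eta,\min\{f,\eta\}\}\in\mathcal C$ and $\bar\eta=\max\{|f|,\eta\}$. Almost everywhere,
\[
|\nabla\bar f|^s+|\nabla\bar\eta|^s=|\nabla f|^s+|\nabla\eta|^s\,,\qquad
h(f-\bar f)\le k(\bar\eta-\eta)\,.
\]
Consequently
\begin{align*}
J_{s,h}(Ph)-E_s(h)&\le J_{s,h}(\bar f)-J_{s,h}(f)\le J_{s,k}(\eta)-J_{s,k}(\bar\eta)\\
&\le J_{s,k}(\eta)-E_s(k)\le C\,\D(y)\,.
\end{align*}

We now turn to the integrability of $g=Ph$. Take any ball $B_r\subseteq\R^N$ with $r\le1$ and a standard cut-off function $\zeta$ between $B_r$ and $B_{2r}$. Set
\[
\psi=\max\bigl\{-2\varphi,\min\{\mean{g}{B_{2r}},2\varphi\}\bigr\}\,.
\]
Then $\psi\in\mathcal C$, $|\nabla\psi|\le2|\nabla\varphi|$ and $|g-\psi|\le|g-\mean g{B_{2r}}|$. Since $g+\zeta^s(\psi-g)\in\mathcal C$, we have
\[
\int|\nabla g|^{s-2}\nabla g\cdot\nabla\bigl(\zeta^s(g-\psi)\bigr)\le\int h\,\zeta^s(g-\psi)\,.
\]
Young's inequality yields
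\[
\int_{B_r}|\nabla g|^s\le\frac C{r^s}\int_{B_{2r}}|g-\mean g{B_{2r}}|^s+C\int_{B_{2r}}F^s\,,
\qquad F=|\nabla\varphi|+1_\Omega\,.
\]
By the Sobolev--Poincar\'e inequality, $U=|\nabla g|$ satisfies~\eqref{eq:RH} with $q=\max\{1,s/\chi\}$. Lemma~\ref{lem:gehring} and~\eqref{eq:H} give
\[
\int H(|\nabla g|)\le C\eps+C\int H(|\nabla\varphi|)\le C\,\D(y)\,.
\]
In particular, $\nabla g\in L^p$. As $|g|\le2\varphi\in W^{1,p}_0(\Omega)$, it follows that $g\in W^{1,p}_0(\Omega)$. The continuity of $P$ into $L^p$ follows by dominated convergence.
\end{proof}

\begin{cor}\label{cor:E}
There exists a constant $\gamma$ such that, whenever $0\le k\le1$,
\[
c\,\D(G_sk)\le E_p(k)-E_s(k)+\gamma\eps\le C\,\D(G_sk)\,.
\]
\end{cor}
\begin{proof}
Let $v=G_pk$. Since $\|\nabla v\|_p\le C$, from~\eqref{eq:H} we get
\[
E_p(k)=J_{p,k}(v)\ge J_{s,k}(v)+\frac1p\int H(|\nabla v|)-C\eps\,.
\]
The first inequality then follows from Proposition~\ref{prop:Dbound}. The second follows from $E_p(k)\le J_{s,k}(Pk)+\int H(|\nabla Pk|)$ and Theorem~\ref{thm:P}.
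\end{proof}

\section{Estimates for higher eigenvalues}\label{sect:high}
Fix $m\ge1$ and let $\Lambda=1+\sup_I\lambda^{(m)}$. Let $k_n$ and $k$ be given by Proposition~\ref{prop:k}, and set $\Psi=G_sk$. Then
\begin{equation}\label{eq:Psi}
0\le\Psi\le C\,G_s1\le C\,,\qquad-\Delta_s\Psi\le\Lambda\Psi^{s-1}\,.
\end{equation}

\begin{prop}\label{prop:dm}
We have $d_m(s,p)\le C\,\D(\Psi)$.
\end{prop}
\begin{proof}
Let $\delta=\D(\Psi)\ge\eps$. Since $d_m\le C$, we may assume that $\delta$ is small. Choose $n$ with $\int|\nabla(G_sk_n-\Psi)|^s\le\eps$, so that $\D(G_sk_n)\le C\delta$ by~\eqref{eq:D}. Let $K$ be an admissible set for $\lambda_s^{(m)}$ with $\max_KR_s\le\lambda_s^{(m)}+\eps$. After replacing $K$ with $T_s^{n_0+n}(K)$, we also have $|f|^{s-1}\le k_n$ for every $f\in K$.

Let $P$ be the map associated with $k_n$ by Theorem~\ref{thm:P}. For $f\in K$, put $h=|f|^{s-2}f$ and $g=Ph$. By the case of equality in~\eqref{eq:dual},
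\[
-\|g\|_s\le J_{s,h}(g)\le E_s(h)+C\delta\le-\frac1{s'}R_s(f)^{-\frac1{s-1}}+C\delta\,.
\]
Hence $\|g\|_s\ge c$, and~\eqref{eq:dual} gives $R_s(g)\le R_s(f)+C\delta$. Furthermore,
\[
\int|\nabla g|^p\le\int|\nabla g|^s+C\delta\,,\qquad
\int|g|^p\ge|\Omega|^{-\eps/s}\|g\|_s^p\ge\frac{\|g\|_s^s}{1+C\eps}\,.
\]
Thus $R_p(g)\le\lambda_s^{(m)}+C\delta$. The assertion follows from $(b)$ and~$(c)$ of Proposition~\ref{prop:T}.
\end{proof}

Let $w_p=G_p1$ be the torsion function and $E_p=E_p(1)$ the torsional energy.

\begin{thm}\label{thm:torsion}
For every bounded open set $\Omega$ and all $s<p$ in $I$,
\[
|\lambda_p^{(m)}-\lambda_s^{(m)}|\le C\bigl(|E_p-E_s|+p-s\bigr)\,,
\]
where $C$ depends only on $N$, $I$, $|\Omega|$ and an upper bound for $\lambda_b^{(m)}$.
\end{thm}
\begin{proof}
By~\eqref{eq:Psi} and~\eqref{eq:D}, $\D(\Psi)\le C\,\D(w_s)$. Now apply Proposition~\ref{prop:dm} and Corollary~\ref{cor:E}.
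\end{proof}

From now on, constants may depend on $\Omega$. We call a bounded open set $D$ \emph{regular} if $|B_r(x)\setminus D|\ge cr^N$ for all $x\notin D$ and $r\le1$. For such a set and every $1<q<\infty$,
\begin{equation}\label{eq:reg}
W^{1,q}_0(D)=\{v\in W^{1,q}(\R^N):v=0\text{ a.e.\ outside }D\}\,.
\end{equation}
Indeed, a function in the right-hand side vanishes at each of its Lebesgue points outside $D$. It therefore vanishes quasi everywhere there, and~\cite[Theorem~4.5]{HKM} applies.

\begin{cor}\label{cor:lip}
If $I\subseteq(N,\infty)$, or if $\Omega$ is regular, then every $\lambda^{(m)}$ is Lipschitz continuous on $I$.
\end{cor}
\begin{proof}
Let $q=(N+a)/2$ in the first case and $q=\max\{1,s/\chi\}$ in the second. We claim that $U=|\nabla w_s|$ satisfies~\eqref{eq:RH} with $F=1_\Omega$. If $B_{3r/2}\subseteq\Omega$, this follows from the interior Caccioppoli inequality and the Sobolev--Poincar\'e inequality. Otherwise, testing with $\zeta^sw_s$ gives
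\[
\int_{B_r}|\nabla w_s|^s\le Cr^{-s}\int_{B_{2r}}w_s^s+C|B_{2r}\cap\Omega|\,.
\]
Moreover $\mean{w_s^s}{B_{2r}}\le Cr^s\mean{U^q}{B_{2r}}^{s/q}$. In the first case this holds because $q>N$ and $w_s$ vanishes at a point of $B_{2r}$. In the second it holds because $w_s$ vanishes on a fixed portion of $B_{2r}$. The claim is proved.

By Lemma~\ref{lem:gehring}, $\int H(|\nabla w_s|)\le C\eps$, so that $w_s\in W^{1,p}(\R^N)$. In fact $w_s\in W^{1,p}_0(\Omega)$: in the first case $w_s$ is continuous and vanishes outside $\Omega$, and in the second we use~\eqref{eq:reg}. Therefore $d_m(s,p)\le C\,\D(w_s)\le C\eps$.
\end{proof}

We now bring the first eigenvalue into play.

\begin{lem}\label{lem:first}
Assume that $\Omega$ is connected. Let $f=u_p/\|u_p\|_s$ and $y=G_s(f^{s-1})$. Then:
\begin{itemize}
\item[$(a)$] $u_q\le C$ for all $q\in I$ and, for every compact $S\subseteq\Omega$, there exists $c_S>0$, independent of $q,s,p$, such that $u_q\ge c_S$ and $y\ge c_S$ on $S$;
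\item[$(b)$] $0\le\int|\nabla u_p|^s-\lambda_s^{(1)}\int u_p^s\le C\,d_1(s,p)$;
\item[$(c)$] $\D(y)\le C\,d_1(s,p)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $T_qu_q=u_q$, the upper bound follows from Proposition~\ref{prop:k}. Hence there is a compact $S_0\subseteq\Omega$ with $\int_{S_0}u_q^q\ge1/2$ for all $q\in I$. We apply Harnack's inequality~\cite{Tr} along chains of balls and obtain the lower bound for $u_q$. The constants are uniform for $q\in I$, since Moser's iteration can be run with the fixed ratio $\chi$. The lower bound for $y$ follows by comparison with the radial solution of $-\Delta_sv=c$ in a ball.

By~$(a)$, we have $\|u_p\|_s\ge c$ and $|\int u_p^s-1|\le C\eps$. Then~\eqref{eq:H} gives
\[
\left(\int|\nabla u_p|^s-\lambda_s^{(1)}\int u_p^s\right)+\int H(|\nabla u_p|)
\le\lambda_p^{(1)}-\lambda_s^{(1)}+C\eps\,.
\]
Both terms on the left are nonnegative, and $(b)$ follows.

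Let $h=f^{s-1}$ and $v=R_s(f)^{-1/(s-1)}f$. The last display also gives $\int H(|\nabla v|)\le Cd_1(s,p)$. By~\eqref{eq:dual} and~$(b)$,
\[
J_{s,h}(v)-E_s(h)\le\frac1{s'}\left((\lambda_s^{(1)})^{-\frac1{s-1}}-R_s(f)^{-\frac1{s-1}}\right)\le C\,d_1(s,p)\,.
\]
Proposition~\ref{prop:Dbound} now yields~$(c)$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\Omega$ be bounded, open and connected. For every $m\ge1$ and $0<\theta<1$, there exists $C$ such that
\[
|\lambda_p^{(m)}-\lambda_s^{(m)}|\le C\left(|\lambda_p^{(1)}-\lambda_s^{(1)}|+|p-s|\right)^\theta
\qquad\forall s,p\in I\,.
\]
\end{thm}
\begin{proof}
Let $y$ be as in Lemma~\ref{lem:first}. For $M\ge1$, set
\[
A_M=\{\Psi>My\}\,,\qquad\sigma(M)=\int_{A_M}\Psi^s\,.
\]
We test the equations of $\Psi$ and $My$ with $(\Psi-My)^+$ and subtract. By~\eqref{eq:Psi},
\[
\int_{A_M}\bigl(|\nabla\Psi|^{s-2}\nabla\Psi-|M\nabla y|^{s-2}M\nabla y\bigr)\cdot(\nabla\Psi-M\nabla y)\le\Lambda\,\sigma(M)\,.
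\]
Let $\alpha$ and $\beta$ be the norms of $\nabla\Psi$ and $M\nabla y$ in $L^s(A_{2M})$. Applying~\eqref{eq:cacc} to $2My$, with $v=\Psi$, we find $2\beta\le\alpha$. The integrand above is nonnegative and, by H\"older's inequality, its integral over $A_{2M}$ is at least $(\alpha^{s-1}-\beta^{s-1})(\alpha-\beta)\ge c\alpha^s$. Therefore
\begin{equation}\label{eq:tail}
\int|\nabla(\Psi-2My)^+|^s\le(2\alpha)^s\le C\sigma(M)\,.
\end{equation}
On $A_{4M}$ we have $\Psi\le2(\Psi-2My)$, so that~\eqref{eq:sob} gives
\[
\sigma(4M)\le C|A_M|^{\frac1{N+1}}\sigma(M)\,.
\]
Since $\Psi\le C$, assertion~$(a)$ of Lemma~\ref{lem:first} shows that $|A_M|\to0$ as $M\to\infty$, uniformly in $s$ and $p$. By iteration, $\sigma(M)\le C_\kappa M^{-\kappa}$ for every $\kappa>0$.

Now $\Psi\le2My+(\Psi-2My)^+$. From Proposition~\ref{prop:dm}, \eqref{eq:D}, \eqref{eq:tail} and~$(c)$ of Lemma~\ref{lem:first}, we obtain
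\[
d_m(s,p)\le CM^{b+1}d_1(s,p)+C_\kappa M^{-\kappa}\qquad\forall M\ge1\,.
\]
We may assume $d_1(s,p)\le1$. The choice $\kappa=(b+1)/(1-\theta)$ and $M=d_1(s,p)^{-1/\kappa}$ concludes the proof.
\end{proof}

\begin{rem}
Let $\underline\lambda_p^{(m)}$ be the minimax values on the space in the left-hand side of~\eqref{eq:stable}. By~\cite[Theorem~6.1]{DM}, they are the limits of $\lambda_s^{(m)}$ as $s\to p^-$. Theorem~\ref{thm:main} thus contains the following bound for the jumps:
\[
\lambda_p^{(m)}-\underline\lambda_p^{(m)}\le C\bigl(\lambda_p^{(1)}-\underline\lambda_p^{(1)}\bigr)^\theta\,.
\]
\end{rem}

By Proposition~\ref{prop:T} and Corollary~\ref{cor:E}, the functions $p\mapsto\lambda_p^{(m)}$ and $p\mapsto E_p$ become increasing on $I$ after a linear function is added. Hence
\[
\mu_0=\mathcal L^1+|DE|\,,\qquad\mu_m=\mathcal L^1+|D\lambda^{(m)}|\quad(m\ge1)
\]
are Radon measures on $(1,\infty)$.

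\begin{thm}\label{thm:ac}
If $\Omega$ is connected, then $\mu_m\ll\mu_0\ll\mu_1$ for every $m\ge1$. In particular, on any open subinterval of $(1,\infty)$ the following assertions are equivalent:
\begin{itemize}
\item[$(a)$] $\lambda^{(1)}$ is locally absolutely continuous;
\item[$(b)$] $E$ is locally absolutely continuous;
\item[$(c)$] $\lambda^{(m)}$ is locally absolutely continuous for every $m\ge1$.
\end{itemize}
\end{thm}
\begin{proof}
It is enough to work in the interior of $I$. There Theorem~\ref{thm:torsion} gives $\mu_m\le C\mu_0$.

Let $(S_j)$ be an exhaustion of $\Omega$ by compact sets. By Corollary~\ref{cor:E}, the functions
\[
e(p)=E_p+\gamma p\,,\qquad e_j(p)=E_p(1_{S_j})+\gamma p
\]
are increasing. We have $G_s1_{S_j}\le w_s$. With $f$ and $y$ as in Lemma~\ref{lem:first}, we also have $1_{S_j}\le C_jf^{s-1}$, whence $G_s1_{S_j}\le C_jy$. Then Corollary~\ref{cor:E}, \eqref{eq:D} and Lemma~\ref{lem:first} give, for small $p-s$,
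\[
e_j(p)-e_j(s)\le C\bigl(e(p)-e(s)\bigr)\,,\qquad e_j(p)-e_j(s)\le C_j\,d_1(s,p)\,,
\]
where the first constant does not depend on $j$. Thus $De_j=\varrho_j\,De$ with $0\le\varrho_j\le C$, and $De_j\le C_j\mu_1$.

Since $e_j\to e$ pointwise and boundedly, $De_j\to De$ as distributions. Being bounded, $(\varrho_j)$ therefore converges to $1$ weakly$^*$ in $L^\infty(De)$. If $Z$ is a Borel set with $\mu_1(Z)=0$, it follows that $De(Z)=\lim_jDe_j(Z)=0$. Hence $\mu_0\ll\mu_1$.
\end{proof}

\section{An estimate for the first eigenfunction}
Lindqvist~\cite{L93} asked whether the convergence of the first eigenvalues from the left implies that of the eigenfunctions, and~\cite[Corollary~4.4]{DM} answered in the affirmative. We add a rate. The proof amounts to a stability estimate for the Poincar\'e inequality. For convex domains, such an estimate with explicit constants is given in~\cite{YZ}.

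\begin{thm}\label{thm:eigf}
If $\Omega$ is connected, then for all $s<p$ in $I$
\[
\int_\Omega|\nabla u_p-\nabla u_s|^s\,dx\le C\,d_1(s,p)^{\min\{1,s/2\}}\,.
\]
\end{thm}
\begin{proof}
Write $\omega=d_1(s,p)^{\min\{1,s/2\}}$, $u=u_s$ and $r=u_p/u$. Let $\xi=\nabla u_p$ and $\eta=r\nabla u$, so that $\xi-\eta=u\nabla r$, and let
\[
\Pi=|\xi|^s+(s-1)|\eta|^s-s|\eta|^{s-2}\eta\cdot\xi\ge0\,.
\]
We test the equation of $u$ with Picone's function $u_p^s/(u+t)^{s-1}$ and let $t\to0^+$. Fatou's lemma and Lemma~\ref{lem:first} give
\[
\int_\Omega\Pi\le\int|\nabla u_p|^s-\lambda_s^{(1)}\int u_p^s\le C\,d_1(s,p)\,.
\]
We have the elementary inequalities $\Pi\ge c(|\xi|+|\eta|)^{s-2}|\xi-\eta|^2$ and $|\eta|^s\le C(\Pi+|\xi|^s)$. Using H\"older's inequality when $s<2$, we deduce that
\[
\int_\Omega u^s|\nabla r|^s\le C\omega\,.
\]

Let $V\Subset\Omega$ be a smooth connected open set, $\bar r=\mean rV$ and $g=u_p-\bar ru$. By the Poincar\'e inequality in $V$ and~$(a)$ of Lemma~\ref{lem:first}, $\int_V|g|^s\le C_V\omega$. Next we test the equation of $u$ with $u\min\{|r-\bar r|,n\}^s$, which is a Lipschitz function of $(u,g)$. Young's inequality gives, as $n\to\infty$,
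\[
\int_\Omega|r-\bar r|^s|\nabla u|^s\le C\omega+C\int|g|^s\,.
\]
Since $\nabla g=u\nabla r+(r-\bar r)\nabla u$, it follows from~\eqref{eq:sob} that
\[
\int|\nabla g|^s\le C_V\omega+C|\Omega\setminus V|^{\frac1{N+1}}\int|\nabla g|^s\,,
\]
with $C$ independent of $V$. Fixing $V$ large enough, we get $\|\nabla g\|_s^s\le C\omega$. Finally,
\[
|\bar r-1|\le\|g\|_s+\bigl|\|u_p\|_s-1\bigr|\le C\omega^{1/s}+C\eps\le C\omega^{1/s}\,,
\]
and the assertion follows from $u_p-u=g+(\bar r-1)u$.
\end{proof}

\section{Failure of the linear estimate}
In this section $1<p<N$ is fixed and the domain varies, so we display it in the notation. We denote by $\U_m(D)$ the set of $L^p$-normalized eigenfunctions with eigenvalue $\lambda_p^{(m)}(D)$.

For open subsets of a fixed ball, we write $D_j\to_qD$ if $W^{1,q}_0(D_j)$ converges to $W^{1,q}_0(D)$ in the sense of Mosco~\cite{M}. This means that every element of $W^{1,q}_0(D)$ is a strong limit of functions $v_j\in W^{1,q}_0(D_j)$, and that all weak limit points of such sequences lie in $W^{1,q}_0(D)$. It holds for every $q$ if $(D_j)$ increases to $D$. By~\eqref{eq:reg}, it also holds for every $q$ if $D$ is regular, $D\subseteq D_j$ and $|D_j\setminus D|\to0$. The following standard facts are proved in the Appendix.

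\begin{lem}\label{lem:mosco}
We have the following properties:
\begin{itemize}
\item[$(a)$] if $D_j\to_qD$, then $\lambda_q^{(m)}(D_j)\to\lambda_q^{(m)}(D)$; when $q=p$, every sequence $v_j\in\U_m(D_j)$ has a subsequence converging in $W^{1,p}$ to an element of $\U_m(D)$;
\item[$(b)$] if $f_j\in W^{1,p}_0(D)$, $\|f_j\|_p=1$, and both $R_p(f_j)$ and $R_p(T_pf_j)$ tend to $\lambda_p^{(m)}(D)$, then a subsequence of $(T_pf_j)$ converges in $W^{1,p}$ to an element of $\U_m(D)$;
\item[$(c)$] $\U_m(D)$ is nonempty and compact and, if $\U_1(D)=\{\pm u\}$, then $\lambda_p^{(2)}(D)>\lambda_p^{(1)}(D)$.
\end{itemize}
\end{lem}

We call $x\in\partial D$ \emph{flat} if $D\cap B_r(x)$ is an open half-ball for some $r>0$. Near a flat point, eigenfunctions extend by odd reflection and satisfy the $C^{1,\alpha}$ estimates of~\cite{DB,To}. In particular, the convergence in~$(a)$ holds in $C^1$ near interior and flat points around which the domains do not change. If $D$ is connected, $u$ is its positive normalized first eigenfunction and $x$ is flat, we set
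\[
\varrho(D,x)=\min_{v\in\U_2(D)}\frac{|\nabla v(x)|}{|\nabla u(x)|}\,.
\]
The denominator is positive by Hopf's lemma. We will see that a room of side $r$ attached at $x$ multiplies this ratio by $1+cr^p$, while it has volume only $r^N$.

\begin{lem}\label{lem:hopf}
Let $0<U\le V$ be weak solutions of $-\Delta_pU=\alpha U^{p-1}$ and $-\Delta_pV=\beta V^{p-1}$ in $B_1^+=B_1(0)\cap\{x_N>0\}$, vanishing on $\{x_N=0\}$, where $0\le\alpha\le\beta\le1$. Then
\[
|\nabla V(0)|\ge\bigl(1+c(\beta-\alpha)\bigr)|\nabla U(0)|\,,\qquad c=c(N,p)>0\,.
\]
\end{lem}
\begin{proof}
We may assume $|\nabla U(0)|=1$ and $|\nabla V(0)|\le2$. Harnack's inequality and Hopf's barrier give $V(e_N/2)\le C$. Chains of balls then give $V\le Cx_N^{-C}$ in $B_{3/4}^+$. The local boundedness estimate for the odd extension, with a small integrability exponent, yields $V\le C$ in $B_{1/2}^+$.

By the H\"older estimates for the gradient, $\partial_NU$ and $\partial_NV$ are at least $1/2$ in some $B^+_{6\tau}$, with $\tau=\tau(N,p)$. There the equations are uniformly elliptic, and Schauder's estimates bound $U$ and $V$ in $C^2(B^+_{5\tau})$. Subtracting the equations in nondivergence form, we find that $Z=V-U\ge0$ satisfies
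\[
\mathcal AZ:=-a_{ij}\partial_{ij}Z+b_i\partial_iZ\ge(\beta-\alpha)(x_N/2)^{p-1}\qquad\text{in $B^+_{5\tau}$}\,,
\]
with bounded and uniformly elliptic coefficients.

Let $x_0=2\tau e_N$ and $\phi=e^{-\kappa|x-x_0|^2}-e^{-4\kappa\tau^2}$. For a large $\kappa=\kappa(N,p)$, we have $\mathcal A\phi\le0$ in $B_{2\tau}(x_0)\setminus B_\tau(x_0)$. In $B_\tau(x_0)$ we have $\mathcal A\phi\le C$ and $x_N\ge\tau$. By the maximum principle, $Z\ge c(\beta-\alpha)\phi$ in $B_{2\tau}(x_0)$. Hence $\partial_NZ(0)\ge c(\beta-\alpha)$.
\end{proof}

\begin{lem}\label{lem:room}
There exist $c_0,c_1>0$, depending only on $N$ and $p$, with the following property. Let $D$ be regular and connected, and let $x$ be a flat point with $\varrho(D,x)>0$. Let $Q$ be an open cube of side $r$, with $\overline Q\cap\overline D=\emptyset$ and $r^p\lambda_p^{(2)}(D)\le c_0$. Assume that a segment, normal to both boundaries and otherwise disjoint from $\overline D\cup\overline Q$, joins $x$ to the center of a face of $Q$. Let $x'$ be the center of another face.

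If $D^t$ is obtained by joining $D$ and $Q$ with a cylinder of radius $t$ around the segment, then for all small $t$
\[
\varrho(D^t,x')\ge\Bigl(1+c_1r^p\bigl(\lambda_p^{(2)}(D)-\lambda_p^{(1)}(D)\bigr)\Bigr)\varrho(D,x)\,.
\]
\end{lem}
\begin{proof}
By the Faber--Krahn inequality, we can choose $c_0\le1$ so that every open set of measure at most $2r^N$ has first eigenvalue larger than $\lambda_p^{(2)}(D)$. If $f\in W^{1,p}_0(D\cup Q)$ and $R_p(f)<\lambda_p^{(1)}(Q)$, then $f|_D\ne0$ and $R_p(f|_D)\le R_p(f)$. Thus $D\cup Q$ and $D$ have the same $\lambda_p^{(m)}$ and the same $\U_m$ for $m=1,2$. Moreover, $D^t\to_pD\cup Q$ as $t\to0$.

Let $u_t$ be the positive element of $\U_1(D^t)$, and let $v_t\in\U_2(D^t)$ attain $\varrho(D^t,x')$. Any sequence $t\to0$ has a subsequence along which $u_t\to u$ and $v_t\to v\in\U_2(D)$. We choose the signs so that the inner normal derivative of $v$ at $x$ is positive.

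Fix $0<\varrho'<\varrho(D,x)$. Near $x$ we have $v-\varrho'u\ge c\operatorname{dist}(\cdot,\partial D)$. By $C^1$ convergence, for a small fixed $\tau$ and all small $t$ we have $v_t>\varrho'u_t$ in a neighborhood in $D$ of the half-sphere $D\cap\partial B_\tau(x)$. Let $\omega_t$ be the union of $D\cap B_\tau(x)$, the cylinder and $Q$. We may assume $|\omega_t|\le2r^N$. Testing with $v_t^-1_{\omega_t}$, we see that $v_t\ge0$ in $\omega_t$. Hence $v_t>0$ there.

Put $U=\varrho'u_t$ and $V=v_t$. As in~\cite{L90}, we test their equations in $\omega_t$ with
\[
\frac{\bigl((U+\delta)^p-(V+\delta)^p\bigr)^+}{(U+\delta)^{p-1}}\qquad\text{and}\qquad
\frac{\bigl((U+\delta)^p-(V+\delta)^p\bigr)^+}{(V+\delta)^{p-1}}\,,
\]
respectively, and subtract. By convexity the gradient terms give a nonnegative contribution. Letting $\delta\to0^+$, we get
\[
\bigl(\lambda_p^{(1)}(D^t)-\lambda_p^{(2)}(D^t)\bigr)\int_{\omega_t}(U^p-V^p)^+\ge0\,.
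\]
Therefore $U\le V$ in $Q$. We apply Lemma~\ref{lem:hopf}, rescaled to the half-ball of radius $r/4$ at $x'$, and let $t\to0$ and then $\varrho'\to\varrho(D,x)$. This gives the required bound for $\liminf_{t\to0}\varrho(D^t,x')$. It remains to halve the constant.
\end{proof}

Next we convert a large value of $\varrho$ into a large value of $d_2/d_1$.

\begin{lem}\label{lem:perf}
Let $D$ be regular and connected, let $x$ be a flat point with $\varrho(D,x)^p>\kappa>0$, and let $B$ be a ball centered at $x$. For every $s<p$ close enough to $p$, there exists a regular connected open set $\widetilde D$ such that
\[
D\subseteq\widetilde D\subseteq D\cup B\,,\qquad d_2(s,p;\widetilde D)>\kappa\,d_1(s,p;\widetilde D)\,.
\]
\end{lem}
\begin{proof}
After shrinking $B$, we may assume that $D\cap B$ is a half-ball on whose closure $|\nabla v|^p\ge\kappa'|\nabla u|^p>0$ for all $v\in\U_2(D)$, with some $\kappa'>\kappa$. Let $\mathbf n$ be the outer normal at $x$, let $0\le\zeta\in C_c^\infty(B)$ with $\zeta(x)>0$, and let $\Phi_t=\mathrm{id}+t\zeta\mathbf n$. For small $t>0$, the set $D_t=\Phi_t(D)$ is regular and $D\subseteq D_t\subseteq D\cup B$. A change of variables gives
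\[
R^t(f):=R_p(f\circ\Phi_t^{-1})=R_p(f)+t\dot R(f)+O(t^2)\,,
\]
uniformly on sublevels of $R_p$. On these sublevels $\dot R$ is bounded and $W^{1,p}$-continuous. A function $v\in\U_1(D)\cup\U_2(D)$ has no critical point in $\overline D\cap B$, so it is of class $C^2$ there. An integration by parts yields Hadamard's formula
\[
\dot R(v)=-(p-1)\int_{\partial D}\zeta|\nabla v|^p\,d\mathcal H^{N-1}\,.
\]
Thus $\beta:=-\dot R(u)>0$, and $\dot R\le-\kappa'\beta$ on $\U_2(D)$.

The positive normalized minimizers of $R^t$ converge to $u$ in $W^{1,p}$, whence
\[
\lambda_p^{(1)}(D_t)=\lambda_p^{(1)}(D)-\beta t+o(t)\,.
\]
Let $K_t$ be admissible for $\lambda_p^{(2)}(D)$, with $\max_{K_t}R_p\le\lambda_p^{(2)}(D)+t^2$. Let $f_t$ maximize $R^t\circ T_p$ on $K_t$. Since $\max_{K_t}R_p\circ T_p\ge\lambda_p^{(2)}(D)$, we have $R_p(T_pf_t)\ge\lambda_p^{(2)}(D)-O(t)$. By~$(b)$ of Lemma~\ref{lem:mosco}, the distance of $T_pf_t$ from $\U_2(D)$ tends to zero. Therefore
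\[
\lambda_p^{(2)}(D_t)\le R^t(T_pf_t)\le\lambda_p^{(2)}(D)-\kappa'\beta t+o(t)\,.
\]
We fix $D'=D_t$ with $t$ small. By Corollary~\ref{cor:lip}, for all $s<p$ close to $p$,
\begin{equation}\label{eq:gap}
\lambda_p^{(2)}(D)-\lambda_s^{(2)}(D')>\kappa\left(|\lambda_p^{(1)}(D)-\lambda_s^{(1)}(D')|+p-s\right)\,.
\end{equation}

Given such an $s$, choose $\tau>1$ with $\tau(N-p)<N<\tau(N-s)$. Consider the cells of a cubic grid of mesh $\delta$ that are contained in $D'\setminus\overline D$. Let $D^\delta$ be obtained from $D'$ by removing the closed balls of radius $\delta^\tau$ concentric with these cells. For small $\delta$, this set is regular and connected.

There are cut-off functions vanishing near the balls, and equal to $1$ outside their doubles, with $s$-energy $O(\delta^{\tau(N-s)-N})$. Hence $D^\delta\to_sD'$ as $\delta\to0$. On the other hand, each $f\in W^{1,p}_0(D^\delta)$ satisfies, on each of these cells $Y$, the Poincar\'e inequality
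\[
\int_Y|f|^p\le C\delta^{N-\tau(N-p)}\int_Y|\nabla f|^p\,.
\]
So weak limits vanish a.e.\ outside $D$, and $D^\delta\to_pD$ by~\eqref{eq:reg}. In view of~\eqref{eq:gap} and Lemma~\ref{lem:mosco}, we can take $\widetilde D=D^\delta$ with $\delta$ small.
\end{proof}

\begin{thm}\label{thm:counter}
For every $1<p<N$, there exist a bounded connected open set $\Omega\subseteq\R^N$ and a sequence $s_j\to p^-$ such that $\lambda^{(1)}$ is continuous at $p$ and
\[
\lim_{j\to\infty}\frac{|\lambda_p^{(2)}-\lambda_{s_j}^{(2)}|}{|\lambda_p^{(1)}-\lambda_{s_j}^{(1)}|+p-s_j}=+\infty\,.
\]
\end{thm}
\begin{proof}
We construct an increasing sequence of regular connected sets $\Omega_j$, with flat points $x_j$ such that $\varrho(\Omega_j,x_j)>0$.

The first eigenvalue of a cube $Q'$ is isolated~\cite{L08}. Take a slightly smaller cube $Q''$, facing $Q'$ at a positive distance, so that $Q'$ has no eigenvalue in $(\lambda_p^{(1)}(Q'),\lambda_p^{(1)}(Q'')]$. The number $\lambda_p^{(2)}(Q'\cup Q'')$ lies in this interval, by~$(c)$ of Lemma~\ref{lem:mosco} and by considering the span of the two first eigenfunctions. Hence $\U_2(Q'\cup Q'')=\U_1(Q'')$. We obtain $\Omega_0$ by joining the cubes with a thin cylinder, and we let $x_0$ be the center of a free face of $Q''$. If the cylinder is thin enough, then $\varrho(\Omega_0,x_0)>0$ by~$(a)$ of Lemma~\ref{lem:mosco} and Hopf's lemma.

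Suppose that $\Omega_{j-1}$, $x_{j-1}$ and $s_1,\dots,s_{j-1}$ have been chosen. Pick a flat point $x_j$ with $0<|x_j-x_{j-1}|<2^{-j}$ and $\varrho(\Omega_{j-1},x_j)>0$. Let $B$ be a ball of radius less than $|x_j-x_{j-1}|$, centered at $x_{j-1}$, that meets $\Omega_{j-1}$ in a half-ball. Given $\eta_j>0$, Lemma~\ref{lem:mosco} allows us to take $B$ so small that every connected open set $D$ with $\Omega_{j-1}\subseteq D\subseteq\Omega_{j-1}\cup B$ satisfies
\begin{gather}
\varrho(D,x_j)>0\,,\qquad\lambda_p^{(2)}(D)-\lambda_p^{(1)}(D)\ge\gamma_j>0\,,\notag\\
|\lambda_q^{(m)}(D)-\lambda_q^{(m)}(\Omega_{j-1})|\le\eta_j
\qquad\text{for $m=1,2$ and $q\in\{s_1,\dots,s_{j-1},p\}$}\,,\label{eq:small}
\end{gather}
with $\gamma_j$ independent of $D$.

In the other half of $B$, place a cube of a small fixed side $\ell$ with one face on $\partial\Omega_{j-1}$, and divide it into $n^N$ equal cells. We position it so that $x_{j-1}$ is the center of a face of a corner cell. Starting from that cell, enumerate all the cells in such a way that consecutive ones share a face. Each cell contains a concentric cube of side $r=\ell/(2n)$. For large $n$, we attach these cubes one after the other by Lemma~\ref{lem:room}. We reach a regular connected set $D\subseteq\Omega_{j-1}\cup B$ and a flat point $x\in B$ with
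\[
\varrho(D,x)\ge\left(1+c_1\gamma_j\Bigl(\frac\ell{2n}\Bigr)^p\right)^{n^N}\varrho(\Omega_{j-1},x_{j-1})\,.
\]
Since $p<N$, we can choose $n$ so that $\varrho(D,x)^p>j$. Lemma~\ref{lem:perf} then provides $s_j\in(p-1/j,p)$, as close to $p$ as we wish, and a regular connected set $\Omega_j$ with $\Omega_{j-1}\subseteq\Omega_j\subseteq\Omega_{j-1}\cup B$ and
\[
d_2(s_j,p;\Omega_j)>j\,d_1(s_j,p;\Omega_j)\,.
\]

The set $\Omega=\bigcup_j\Omega_j$ is bounded, open and connected, and $\Omega_j\to_q\Omega$ for every $q$. Each $\eta_j$ is chosen after the first $j-1$ of these strict inequalities have been obtained. By~\eqref{eq:small}, we can therefore take the $\eta_j$ so small that $d_2(s_j,p;\Omega)>j\,d_1(s_j,p;\Omega)$ for all $j$. As $d_2(s_j,p;\Omega)$ is bounded, we also have $d_1(s_j,p;\Omega)\to0$. By~$(c)$ of Proposition~\ref{prop:T} and right continuity~\cite{L93}, $\lambda^{(1)}$ is continuous at $p$.
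\end{proof}

\begin{cor}
For a nonempty open interval $I_0\subseteq(1,\infty)$, the following assertions are equivalent:
\begin{itemize}
\item[$(a)$] for every bounded connected open set $\Omega\subseteq\R^N$, every $m\ge1$ and every compact interval $I\subseteq I_0$, the estimate of Theorem~\ref{thm:main} holds with $\theta=1$;
\item[$(b)$] $I_0\subseteq(N,\infty)$.
\end{itemize}
\end{cor}
\begin{proof}
Corollary~\ref{cor:lip} gives $(b)\Rightarrow(a)$. If $(b)$ fails, then $I_0$ contains some $p<N$, and Theorem~\ref{thm:counter} applies.
\end{proof}

\begin{rem}
Two finer questions are not settled here. We do not know whether $\theta=1$ is admissible on intervals of the form $[N,b]$. Nor do we know whether the exponent $s/2$ in Theorem~\ref{thm:eigf} can be improved when $s<2$.
\end{rem}

\section{Appendix}
We collect here the proofs that adapt well known arguments.

\begin{proof}[Proof of~\eqref{eq:moser}]
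Let $h=|f|^{s-2}f$, $g=G_sh$, $g_n=\min\{|g|,n\}$ and $v=g\,g_n^{(q-s)/s}$. Testing with $g\,g_n^{q-s}$, we get
\[
\|\nabla v\|_s^s\le C_q\|f\|_q^{s-1}\|v\|_s^{s(q-s+1)/q}\,.
\]
The first estimate follows from~\eqref{eq:sob} as $n\to\infty$. Testing with $v_t=(|g|-t)^+$, multiplied by the sign of $g$, and using the Sobolev inequality in $W^{1,1}$, we get
\[
\int v_t\le C\|h\|_N^{1/(s-1)}\,|\{|g|>t\}|^{1+1/N}\,.
\]
The derivative of the left-hand side in $t$ is $-|\{|g|>t\}|$. An integration gives $\|g\|_\infty\le C\|h\|_N^{1/(s-1)}\le C\|f\|_{Ns}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gehring}]
Let $t_0=1+C_0/|B_1|$, $\tau=1/(4C_0)$ and $t\ge t_0$. For a.e.\ $x\in\{U>t\}$ there is a largest $r$ such that $\mean{U^s}{B_r(x)}=t^s$. We have $r<1$, and the means over larger concentric balls are smaller than $t^s$. By~\eqref{eq:RH}, either $\mean{U^q}{B_{2r}}\ge2\tau t^q$ or $\mean{F^s}{B_{2r}}\ge2\tau t^s$. In both cases
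\[
\tau t^s|B_{2r}|\le t^{s-q}\int_{B_{2r}\cap\{U>\tau t\}}U^q+\int_{B_{2r}\cap\{F>\tau t\}}F^s\,.
\]
By Vitali's lemma, we select disjoint balls $B_{2r}$ such that the corresponding balls $B_{10r}$ cover almost all of $\{U>t\}$. Since $\int_{B_{10r}}U^s\le5^Nt^s|B_{2r}|$, we obtain
\[
\int_{\{U>t\}}U^s\le Ct^{s-q}\int_{\{U>\tau t\}}U^q+C\int_{\{F>\tau t\}}F^s\,.
\]
We multiply by $\eps t^{\eps-1}$ and integrate over $(t_0,n)$. The left-hand side becomes the finite quantity $X_n=\int U^s(\min\{U,n\}^\eps-t_0^\eps)^+$, and
\begin{align*}
X_n&\le\frac{C\eps}{p-q}\int U^q\min\{U,n\}^{p-q}+C\int F^s\bigl((F/\tau)^\eps-1\bigr)^+\\
&\le C\eps(X_n+1)+C\int H(F)\,.
\end{align*}
For small $\eps$ we absorb $C\eps X_n$ and let $n\to\infty$. The assertion follows from $H(U)\le3U^s(U^\eps-t_0^\eps)^++3t_0\eps U^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mosco}]
Write $G^D$ and $T^D$ for the maps $G_q$ and $T_q$ of the set $D$. Note that $T^Df$ makes sense for every $f\in L^q$ that does not vanish a.e.\ on $D$. If $D_j\to_qD$ and $h_j\to h$ in $L^{q'}$, then $G^{D_j}h_j\to G^Dh$ in $W^{1,q}$ (see~\cite{M}).

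If $K$ is admissible for $D$, then $T^{D_j}\to T^D$ uniformly on $K$. Hence $\limsup_j\lambda_q^{(m)}(D_j)\le\max_KR_q$. Conversely, let $K_j$ be almost optimal for $D_j$. Every sequence $f_j\in K_j$ has a subsequence converging, weakly in $W^{1,q}$ and strongly in $L^q$, to some $f\in W^{1,q}_0(D)$. Along it,
\[
R_q(T^Df_j)\to R_q(T^Df)\le R_q(f)\le\liminf_jR_q(f_j)\,.
\]
Thus the sets $T^D(K_j)$ are defined for large $j$, and they show that $\lambda_q^{(m)}(D)\le\liminf_j\lambda_q^{(m)}(D_j)$. The convergence of the eigenfunctions follows from $v_j=G^{D_j}(\lambda_p^{(m)}(D_j)|v_j|^{p-2}v_j)$. This proves~$(a)$.

In~$(b)$, a subsequence of $(f_j)$ converges weakly to some $f$, and then $T_pf_j\to T_pf$ strongly. We have $\lambda_p^{(m)}(D)=R_p(T_pf)\le R_p(f)\le\lambda_p^{(m)}(D)$, so that~$(a)$ of Proposition~\ref{prop:T} applies.

Applying $(b)$ to maximizers of $R_p\circ T_p$ on almost optimal sets, we see that $\U_m(D)\ne\emptyset$. Compactness follows from~$(a)$ with $D_j=D$. Finally, let $\U_1(D)=\{\pm u\}$. A compact symmetric set of normalized functions on which $R_p$ is close to $\lambda_p^{(1)}(D)$ lies in two disjoint balls around $\pm u$. It can be mapped oddly and continuously onto $\{\pm1\}$, so it has index $1$. Hence $\lambda_p^{(2)}(D)>\lambda_p^{(1)}(D)$.
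\end{proof}

\end{document}
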